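\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rg}{\widetilde{\mathcal{R}}^g_T}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\medskip\noindent\emph{Proof.}\ }
\newcommand{\epf}{\ \ $\Box$\par\medskip}

\begin{document}
\title{\textbf{A short proof of the representation of filtration-consistent nonlinear expectations as $g$-expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:}\ \ In this paper, we give a short proof of Zheng's theorem that a filtration-consistent nonlinear expectation $\cE$ with independent increments is a $g$-expectation under a locally Lipschitz domination condition. No nonlinear Doob--Meyer decomposition is needed. Domination, applied to two Brownian increments over the same interval, bounds the difference quotients of $t\mapsto\cE[zB_t]$, and their upper limit is the generator, with the exact local Lipschitz constant. Bounded terminal variables are reached by truncating and stopping a forward equation. We obtain every assertion of the theorem, and we use neither monotonicity nor the zero-one law. The same argument covers the companion $n$-dimensional theorem under absolute continuity.

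\section{Introduction}

A backward stochastic differential equation (BSDE) with generator $g$ defines a time-consistent nonlinear expectation, the $g$-expectation of Peng \cite{P}. Coquet et al.\ \cite{CH} axiomatized such operators as filtration-consistent nonlinear expectations ($\cF$-expectations) and asked which of them arise from a BSDE. They obtained a Lipschitz generator for translation invariant $\cF$-expectations dominated on $L^2$ by $\cE^\mu$, the $g$-expectation with $g=\mu|z|$. Other domination conditions led to quadratic generators in Hu et al.\ \cite{HM} and to uniformly continuous ones in Zheng and Li \cite{ZL}.

Zheng \cite{Z} studied $\cF$-expectations with independent increments under the condition
\[
\cE[\xi|\cF_t]-\cE[\eta|\cF_t]\leq\cE^{\rho(k)}[\xi-\eta|\cF_t],\qquad \xi,\eta\in\cR^k,\ k>0,\ t\in[0,T],\tag{1.1}
\]
where $\rho$ is nondecreasing and $\cR^k$ consists of the variables $y+z(B_v-B_u)$ with $|z|\leq k$. The main representation theorem \cite[Theorem 4.6]{Z} provides a deterministic, locally Lipschitz generator that represents $\cE$ on these variables. Under further assumptions it extends the representation to solutions with bounded $Z$ and, in the quadratic case, to $L^\infty$. A companion result \cite[Theorem 4.3]{Z}, valid in dimension $n$, starts instead from the absolute continuity in $t$ of $G(t,z):=\cE[zB_t]$.

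The proof under (1.1) in \cite{Z} adapts the method of \cite{CH}. It represents $\cE$-martingales as It\^o processes, solves a backward equation driven by $\cE$ by a fixed point argument, and derives a Doob--Meyer decomposition by penalization. This produces one generator on each ball, and these are then glued together. We know of no other proof. The later work of Zheng \cite{Z2} on convex risk measures again goes through a Doob--Meyer decomposition, while Ferrari et al.\ \cite{F} obtain Lipschitz or convex generators from earlier representation theorems.

The objective of this paper is to replace that construction by one inequality. Apply (1.1) at time $0$ to $z(B_t-B_s)$ and $z'(B_t-B_s)$. The right-hand side is explicit, and we get
\[
\big|[G(t,z)-G(s,z)]-[G(t,z')-G(s,z')]\big|\leq\rho(|z|\vee|z'|)\,|z-z'|\,(t-s),\qquad s\leq t.\tag{1.2}
\]
The choice $z'=0$ shows that $G$ is Lipschitz in $t$. Division by $t-s$ shows that its time derivative is locally Lipschitz in $z$. So the generator can be written down at once on the whole space (see Theorem 4.5). We also shorten the passage to $L^\infty$. In \cite{Z} it uses Malliavin-smooth terminal variables and the stability argument of Briand and Elie \cite{BE}. Here we truncate the given $Z$ and stop the forward equation (see Lemma 2.2).

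Several ingredients are taken from earlier work. The identity (4.4) and the idea of differentiating $G$ come from the proof of \cite[Theorem 4.3]{Z}, where absolute continuity is a hypothesis; our proof of that theorem is a condensed form of the original. Recovering a generator from small increments goes back to Briand et al.\ \cite{BC}. The passage from constant to step to general integrands is that of \cite{CH}, and stopping is used to keep forward processes bounded in \cite[Section 6]{HM}. Lemma 3.2 is a form of the classical a priori estimate (see \cite{EPQ}), and it was noted in \cite[Lemma A.2]{Z} that domination gives translation invariance. We prove all of these steps below. No result about $\cF$-expectations is quoted.

In Section 2, we fix the notation and prove two approximation lemmas. In Section 3, we recall $g$-expectations and prove one estimate. In Section 4, we prove the two representation theorems.

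\section{Some facts on BSDEs}

Fix $T>0$, $\nu>0$ and a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$. We work on a complete probability space carrying a $d$-dimensional Brownian motion $B$, with its augmented filtration $(\cF_t)$. Relations between random variables hold almost surely. We write $L_n^p(\cF_t)$, $0\leq p\leq\infty$, for the usual spaces of $\R^n$-valued variables, and we drop the index $n$ when $n=1$. Our generators are deterministic and do not depend on $y$:

\smallskip
$\cG_n:=\{$Borel $g:[0,T]\times\R^{n\times d}\to\R^n$ with $g(\cdot,0)=0$ and $\int_0^T|g(t,z)|dt<\infty$ for all $z\}$;

$\cL_n^\nu:=\{g\in\cG_n:|g(t,z)-g(t,z')|\leq\nu|z-z'|$ for all $t,z,z'\}$;

$\cL^\rho:=\{g\in\cG:|g(t,z)-g(t,z')|\leq\rho(|z|\vee|z'|)|z-z'|$ for all $t,z,z'\}$.

\smallskip\noindent
Uniqueness of a generator means that, for each $z$, $g(\cdot,z)$ is determined almost everywhere.\footnote{If a Lipschitz bound is given only for almost every $t$, for each pair $z,z'$, we use the version of $g$ that is continuous in $z$, as is customary. It is obtained by setting $g=0$ on one null set of times and extending from rational $z$.} The integrands below are progressively measurable and $\R^{n\times d}$-valued:

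\smallskip
$\cH_n^p:=\{Z:E[(\int_0^T|Z_r|^2dr)^{p/2}]<\infty\}$, $1<p<\infty$;

$\cH^{BMO}:=\{Z:E[\int_\tau^T|Z_r|^2dr|\cF_\tau]$ is bounded uniformly over stopping times $\tau\leq T\}$;

$\cH^\infty:=\bigcup_{k>0}\cH^{\infty,k}$, where $\cH^{\infty,k}:=\{Z:|Z|\leq k\}$;

$\cQ_n:=\bigcup_{k>0}\cQ_n^k$, where $\cQ_n^k$ consists of the step processes $\sum_{i<l}\zeta_i1_{[t_i,t_{i+1})}$ such that $0=t_0<\dots<t_l=T$ and each $\zeta_i$ is $\cF_{t_i}$-measurable, takes finitely many values and is bounded by $k$.

\smallskip\noindent
We also need two sets of terminal variables, the second defined through the Malliavin derivative:

\smallskip
$\cR_n:=\bigcup_{k>0}\cR_n^k$, where $\cR_n^k:=\{y+z(B_v-B_u):y\in\R^n,\ |z|\leq k,\ 0\leq u\leq v\leq T\}$;

$\overline{\cR}:=\{\xi\in\mathcal{D}^{1,2}:\sup_t\|D_t\xi\|_\infty<\infty\}$.

\medskip
Let $g\in\cG_n$. Call $Z$ admissible if $\int_0^T(|Z_r|^2+|g(r,Z_r)|)dr<\infty$. For such $Z$ and $y\in\R^n$, put
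\[
Y_t^{y,Z}:=y-\int_0^tg(r,Z_r)dr+\int_0^tZ_rdB_r,\qquad t\in[0,T].\tag{2.1}
\]
The solutions of the BSDE
\[
Y_t=\xi+\int_t^Tg(r,Z_r)dr-\int_t^TZ_rdB_r,\qquad t\in[0,T],\tag{2.2}
\]
are exactly the pairs $(Y^{y,Z},Z)$ with $Y_T^{y,Z}=\xi$. For a class $\cZ$ of integrands, let $\Rg(\cZ)$ be the set of all $Y_T^{y,Z}$ with $y\in\R^n$ and admissible $Z\in\cZ$. Because $g(\cdot,0)=0$, for every stopping time $\tau\leq T$ and all $u\leq v$ we have
\begin{gather}
Y^{y,Z}_{t\wedge\tau}=Y_t^{y,Z1_{[0,\tau)}},\tag{2.3}\\
Y_t^{y,z1_{[u,v)}}=y-\int_{t\wedge u}^{t\wedge v}g(r,z)dr+z(B_{t\wedge v}-B_{t\wedge u}).\tag{2.4}
\end{gather}
Hence $\Rg(\cQ_n^k)$ contains $\cR_n^k$, and it contains $Y_t^{y,Z}$ for all $t$ and all $Z\in\cQ_n^k$.

\head{Lemma 2.1} \emph{Let $p>1$. Assume that $g\in\cL_n^\nu$ and $Z\in\cH_n^p$, or that $g\in\cL^\rho$ and $Z\in\cH^{\infty,k}$. Then there are $Z^m\in\cQ_n$, lying in $\cQ^k$ in the second case, such that $Y_t^{y,Z^m}\to Y_t^{y,Z}$ in $L^p$ for all $y$ and $t$.}

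\pf Let first $|Z|\leq k$. As in the construction of the It\^o integral, $Z$ is an $\cH^2$-limit of elementary processes. After rounding their values and projecting onto the ball of radius $k$, we may take them in $\cQ_n^k$. Being uniformly bounded, they also converge in $\cH^p$. A general $Z\in\cH_n^p$ is the limit of $Z1_{\{|Z|\leq k\}}$, hence also a limit of step processes. In both cases $|g(r,Z_r^m)-g(r,Z_r)|\leq L|Z_r^m-Z_r|$, with $L=\nu$ or $L=\rho(k)$. The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities now give $\|Y_t^{y,Z^m}-Y_t^{y,Z}\|_{L^p}\leq C\|Z^m-Z\|_{\cH^p}$.\epf

\head{Lemma 2.2} \emph{Let $g\in\cL^\rho$, let $Z$ be admissible, and assume that $Y:=Y^{y,Z}$ is bounded by a constant $c$. Then there are $Z^m\in\cH^\infty$ such that $|Y^{y,Z^m}|\leq c+1$ and $\sup_t|Y_t^{y,Z^m}-Y_t|\to0$ almost surely.}

\pf Let $X^m$ be the process (2.1) with integrand $Z1_{\{|Z|\leq m\}}$. Since $g(\cdot,0)=0$,
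\[
Y_t-X_t^m=\int_0^t1_{\{|Z_r|>m\}}dY_r .
\]
The integrands are bounded by $1$ and tend to $0$ pointwise. By dominated convergence for stochastic integrals \cite[Theorem IV.2.12]{RY}, $\sup_t|Y_t-X_t^m|\to0$ in probability, and so almost surely along a subsequence. Set
\[
\tau_m:=\inf\{t:|X_t^m|\geq c+1\}\wedge T,\qquad Z^m:=Z1_{\{|Z|\leq m\}}1_{[0,\tau_m)}.
\]
By (2.3), $Y^{y,Z^m}=X^m_{\cdot\wedge\tau_m}$. This process is bounded by $c+1$, and it equals $X^m$ on the event $\{\sup_t|Y_t-X_t^m|<1\}$. The subsequence therefore has the required properties.\epf

\section{$g$-expectations}

We use $g$-expectations on the same domains as \cite{Z}.

\head{Definition 3.1} Let the generator $g$ and the class $\cZ$ be as in one of these cases:

(i) $g\in\cL_n^\nu$ and $\cZ=\cH_n^p$, for a given $p>1$;

(ii) $g\in\cL^\rho$ with $\rho(x)=\nu(1+x)$, and $\cZ=\cH^{BMO}$;

(iii) $g\in\cL^\rho$ and $\cZ=\cH^\infty$;

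(iv) $g\in\cG_n$ and $\cZ$ is the class of bounded deterministic integrands.

\noindent
For $\xi=Y_T^{y,Z}$ with admissible $Z\in\cZ$, set $\cE^g[\xi|\cF_t]:=Y_t^{y,Z}$ and $\cE^g[\xi]:=y$. The largest of these classes that applies to $g$ is denoted by $\cZ^g$. For $\mu\geq0$ and $g=\mu|z|$, we write $\cE^\mu$.

\medskip
The following standard solvability results describe these domains.

\smallskip
(E1) For $g\in\cL_n^\nu$, $p>1$ and $\xi\in L_n^p(\cF_T)$, (2.2) has exactly one solution with $Z\in\cH_n^p$, and $\sup_t|Y_t|\in L^p$ (\cite[Theorem 4.2]{BD}).

(E2) For $g\in\cL^\rho$ with $\rho(x)=\nu(1+x)$ and $\xi\in L^\infty(\cF_T)$, (2.2) has a solution with $Y$ bounded and $Z\in\cH^{BMO}$ (\cite{K}; see also \cite[Theorem 2.2]{BE}).

(E3) For $g\in\cL^\rho$ and $\xi\in\overline{\cR}$, (2.2) has a solution with $Z\in\cH^\infty$ (\cite[Theorem 2.2]{CN}).

\smallskip\noindent
We use (E2) and (E3) only to know that these solutions exist, which is needed to give a meaning to $\cE^g$ on $L^\infty(\cF_T)$ and on $\overline{\cR}$.

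Definition 3.1 is unambiguous for the usual reasons. Case (i) is (E1). In (ii) and (iii), the difference of two solutions has differential $(Z-Z')(dB-b\,dr)$ with $b\in\cH^{BMO}$. It is thus a martingale under an equivalent probability \cite[Theorems 2.3 and 3.6]{Ka}, and it vanishes at $T$. In (iv), $Z$ is determined by $\xi-E[\xi]=\int_0^TZ_rdB_r$.

From (2.4) we read off
\[
\cE^g[z(B_t-B_s)]=\int_s^tg(r,z)dr,\qquad\text{in particular}\qquad\cE^\mu[z(B_t-B_s)]=\mu|z|(t-s).\tag{3.1}
\]
We need just one more property of $\cE^\mu$.

\head{Lemma 3.2} \emph{For $\mu\geq0$, $s\in[0,T]$, $\theta\in L^2(\cF_T)$ and $\zeta\in L^2(\cF_s)$,}
\[
\big|\cE^\mu[\theta|\cF_s]-\zeta\big|^2\leq e^{\mu^2T}E\big[|\theta-\zeta|^2\,\big|\,\cF_s\big].
\]
\pf Let $(Y,Z)$ be the solution defining $\cE^\mu[\theta|\cF_\cdot]$, and put $U:=Y-\zeta$ on $[s,T]$. By It\^o's formula,
\[
d\big(e^{\mu^2r}U_r^2\big)=e^{\mu^2r}(\mu U_r-|Z_r|)^2dr+2e^{\mu^2r}U_rZ_rdB_r .
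\]
The last term is a martingale, since $\sup_r|U_r|\in L^2$ and $Z\in\cH^2$. So $e^{\mu^2r}U_r^2$ is a submartingale on $[s,T]$, which gives the claim.\epf

\section{$\cF$-consistent nonlinear expectations}

\noindent\textbf{Definition 4.1}\ An elementary $\cF$-expectation is a family of maps $\cE[\cdot|\cF_t]:L_n^0(\cF_T)\to L_n^0(\cF_t)$, $t\in[0,T]$, with the first two properties below. An $\cF$-expectation has all four.

(F1) $\cE[\cE[\xi|\cF_t]|\cF_s]=\cE[\xi|\cF_s]$ for $s\leq t$;

(F2) $\cE[\xi|\cF_t]=\xi$ for $\xi\in L_n^0(\cF_t)$;

(F3) $\cE[\xi|\cF_t]\geq\cE[\eta|\cF_t]$ for $\xi\geq\eta$;

(F4) $\cE[1_A\xi|\cF_t]=1_A\cE[\xi|\cF_t]$ for $A\in\cF_t$.

\medskip
We write $\cE[\xi]$ for the constant $\cE[\xi|\cF_0]$ and put $G(t,z):=\cE[zB_t]$. By (F2), $G(0,z)=G(t,0)=0$. We look for a generator $g$ with
\[
\cE[\xi|\cF_t]=\cE^g[\xi|\cF_t],\qquad t\in[0,T].\tag{4.1}
\]
The assumptions are those of \cite{Z}:
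\begin{itemize}
\item (A$_{ind}$) $\cE[z(B_t-B_s)|\cF_s]=\cE[z(B_t-B_s)]$ for all $z$ and $s\leq t$.
\item (A$_{tra}$) $\cE[\xi+\zeta|\cF_t]=\cE[\xi|\cF_t]+\zeta$ for all $t$, $\xi\in L_n^0(\cF_T)$ and $\zeta\in L_n^0(\cF_t)$.
\item (A$_{abs}$) $G$ is Borel, and each $G(\cdot,z)$ is absolutely continuous.
\item (A$_{\rho(k)}$) on a set $\cK$, for $n=1$: $\cE[\xi|\cF_t]-\cE[\eta|\cF_t]\leq\cE^{\rho(k)}[\xi-\eta|\cF_t]$ for all $t$ and $\xi,\eta\in\cK$.
\item (A$_{L^p}$) If $\xi_m\to\xi$ in $L_n^p(\cF_T)$, then $\cE[\xi_m|\cF_t]\to\cE[\xi|\cF_t]$ in $L^p$ for all $t$.
\item (A$_{L^\infty}$) If $\sup_m\|\xi_m\|_\infty<\infty$ and $\xi_m\to\xi$ almost surely, then $\cE[\xi_m|\cF_t]\to\cE[\xi|\cF_t]$ in $L^p$ for all $t$ and $1<p<\infty$.
\item (A$_{con}$) For $g\in\cL^\rho$, if (4.1) holds on $\Rg(\cQ)$, then it holds on $\Rg(\cZ^g)$.
\end{itemize}

Domination is assumed only on small sets, so we need a version of (A$_{tra}$) and (F4) relative to a set. We say that $\cE$ is \emph{local on} $\cK$ if, for all $\xi,\eta\in\cK$, $s\in[0,T]$ and $A\in\cF_s$,
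\[
1_A(\xi-\eta)\ \text{is $\cF_s$-measurable}\quad\Longrightarrow\quad\cE[\xi|\cF_s]-\cE[\eta|\cF_s]=\xi-\eta\ \text{ on }A.\tag{4.2}
\]
If (4.2) holds for $A=\Omega$, we say that $\cE$ is \emph{translation invariant on} $\cK$.

\head{Lemma 4.2} \emph{(i) If (A$_{tra}$) and (F4) hold, then $\cE$ is local on $L_n^0(\cF_T)$.}

\emph{(ii) If (A$_{\rho(k)}$) holds on $\cK\subset L^2(\cF_T)$, then $\cE$ is local on $\cK$, and each $\cE[\cdot|\cF_s]$ is Lipschitz on $\cK$ for the $L^2$ norm.}

\pf (i) With $\zeta:=1_A(\xi-\eta)$, we have $1_A\cE[\xi|\cF_s]=\cE[1_A\eta+\zeta|\cF_s]=1_A\cE[\eta|\cF_s]+\zeta$.

(ii) Put $\mu:=\rho(k)$. The difference $\cE[\xi|\cF_s]-\cE[\eta|\cF_s]$ lies between $-\cE^\mu[\eta-\xi|\cF_s]$ and $\cE^\mu[\xi-\eta|\cF_s]$. For $\zeta\in L^2(\cF_s)$, Lemma 3.2 applied to $(\eta-\xi,-\zeta)$ and $(\xi-\eta,\zeta)$ therefore gives
\[
\big|\cE[\xi|\cF_s]-\cE[\eta|\cF_s]-\zeta\big|^2\leq e^{\mu^2T}E\big[|\xi-\eta-\zeta|^2\,\big|\,\cF_s\big].\tag{4.3}
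\]
Taking $\zeta=0$ and expectations gives the Lipschitz property. For $\zeta=1_A(\xi-\eta)$, the right-hand side vanishes on $A$, which gives (4.2).\epf

The next lemma is common to both theorems.

\head{Lemma 4.3} \emph{Let $\cE$ be an elementary $\cF$-expectation that satisfies (A$_{ind}$) and is translation invariant on $\cR_n$.}

\emph{(i) For all $z$ and $s\leq t$,}
\[
\cE[z(B_t-B_s)|\cF_s]=\cE[z(B_t-B_s)]=G(t,z)-G(s,z).\tag{4.4}
\]

\emph{(ii) Assume also (A$_{abs}$). Define, componentwise and with infinite values replaced by $0$,}
\[
g(t,z):=\limsup_{m\to\infty}\,m\Big[G\big((t+\tfrac1m)\wedge T,z\big)-G(t,z)\Big].\tag{4.5}
\]
\emph{Then $g$ is the unique element of $\cG_n$ for which (4.1) holds on $\cR_n$.}

\emph{(iii) If, in addition, $\cE$ is local on $\Rg(\cQ_n^k)$, then for all $y\in\R^n$ and $Z\in\cQ_n^k$,}
\[
\cE[Y_T^{y,Z}|\cF_t]=Y_t^{y,Z},\qquad t\in[0,T].\tag{4.6}
\]

\pf Translation invariance and (A$_{ind}$) give $\cE[zB_t|\cF_s]=zB_s+\cE[z(B_t-B_s)]$. Apply $\cE[\cdot]$ to both sides. By (F1) and translation invariance, $G(t,z)=G(s,z)+\cE[z(B_t-B_s)]$. This is (i).

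Under (A$_{abs}$), the function $g$ is Borel, $g(\cdot,0)=0$, and $g(\cdot,z)$ is almost everywhere the derivative of the absolutely continuous function $G(\cdot,z)$. So $g\in\cG_n$, and (4.4) becomes
\[
\cE[z(B_t-B_s)|\cF_s]=\int_s^tg(r,z)dr.\tag{4.7}
\]

We now prove (iii). Let $Y:=Y^{y,Z}$, let $(t_i)$ be the partition of $Z$, and take $t_i\leq s<t\leq t_{i+1}$. For each of the finitely many values $z$ of $Z_s$,
\[
Y_t-z(B_t-B_s)=Y_s-\int_s^tg(r,z)dr\qquad\text{on }A:=\{Z_s=z\}\in\cF_s .
\]
The right-hand side is $\cF_s$-measurable, and $\xi:=Y_t$ and $\eta:=z(B_t-B_s)$ belong to $\Rg(\cQ_n^k)$. By (4.2) and (4.7), $\cE[Y_t|\cF_s]=Y_s$ on each such $A$, hence on $\Omega$. Going backwards through the partition with (F1) gives (4.6).

For (ii), note that by (2.4) each element of $\cR_n$ is some $Y_T^{y,Z}$ with $Z=z1_{[u,v)}$. For this $Z$, the preceding argument involves only $A=\Omega$ and $\xi,\eta\in\cR_n$. Translation invariance on $\cR_n$ is therefore enough for it, and (4.1) holds on $\cR_n$. Finally, by (3.1), any $\bar g\in\cG_n$ with this property satisfies $\int_0^t\bar g(r,z)dr=G(t,z)$ for all $t$ and $z$. This proves uniqueness.\epf

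We first deduce the theorem under absolute continuity, which is \cite[Theorem 4.3]{Z}.

\head{Theorem 4.4} \emph{For an elementary $\cF$-expectation $\cE$ with (A$_{ind}$), (A$_{tra}$) and (A$_{abs}$), there is a unique $g\in\cG_n$ for which (4.1) holds on $\cR_n$. If (F4) holds as well, then (4.1) extends}

\emph{(i) to $L_n^p(\cF_T)$, if $g\in\cL_n^\nu$, $p>1$ and (A$_{L^p}$) holds;}

\emph{(ii) to $\Rg(\cH^\infty)\supset\overline{\cR}$, if $g\in\cL^\rho$, $p>1$ and (A$_{L^p}$) holds;}

\emph{(iii) to $\Rg(\cZ^g)$, if $g\in\cL^\rho$ and (A$_{con}$) holds; this set contains $L^\infty(\cF_T)$ when $\rho(x)=\nu(1+x)$.}

\pf The first assertion is Lemma 4.3(ii). Under (F4), Lemmas 4.2(i) and 4.3(iii) give (4.6) for all $Z\in\cQ_n$. In cases (i) and (ii), Lemma 2.1 and (A$_{L^p}$) extend (4.6) to $Z\in\cH_n^p$ and $Z\in\cH^\infty$, respectively. In case (iii), (A$_{con}$) applies directly. The statements about the domains are (E1)--(E3).\epf

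We come to the main theorem. It contains \cite[Theorem 4.6]{Z}, where (F3) and (F4) are also assumed.

\head{Theorem 4.5} \emph{Let $n=1$, and let $\cE$ be an elementary $\cF$-expectation that satisfies (A$_{ind}$), and (A$_{\rho(k)}$) on $\cR^k$ for every $k>0$.}

\emph{(i) There is a unique $g\in\cL^\rho$ for which (4.1) holds on $\cR$. It is given by (4.5).}

\emph{(ii) If (A$_{\rho(k)}$) holds on $\Rg(\cH^{\infty,k})$ for every $k>0$, then (4.1) holds on $\Rg(\cH^\infty)\supset\overline{\cR}$.}

\emph{(iii) If the hypothesis of (ii) and (A$_{L^\infty}$) hold, then $Y_t=\cE[\xi|\cF_t]$ for every solution of (2.2) with bounded $Y$. In particular, when $\rho(x)=\nu(1+x)$, (4.1) holds on $L^\infty(\cF_T)$.}

\pf \textbf{Step 1.} Any two elements of $\cR$ lie in a common $\cR^k$. By Lemma 4.2(ii), $\cE$ is thus translation invariant on $\cR$, and (4.4) holds. Let $s\leq t$, $z\neq z'$ and $k:=|z|\vee|z'|$. Domination at time $0$ and (3.1) give
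\[
\cE[z(B_t-B_s)]-\cE[z'(B_t-B_s)]\leq\cE^{\rho(k)}[(z-z')(B_t-B_s)]=\rho(k)|z-z'|(t-s).
\]
Exchanging $z$ and $z'$ and using (4.4), we obtain (1.2).

The cases $z'=0$ and $s=0$ of (1.2) show that $G$ is Lipschitz in $(t,z)$ on bounded sets. So (A$_{abs}$) holds, and the sequence in (4.5) is bounded for each $(t,z)$. By (1.2) again, the sequences for $z$ and $z'$ differ termwise by at most $\rho(|z|\vee|z'|)|z-z'|$, and hence so do their upper limits. Thus $g\in\cL^\rho$, and Lemma 4.3(ii) gives (i).

\textbf{Step 2.} Fix $k>0$ and put $\cK:=\Rg(\cH^{\infty,k})$. This set contains $\Rg(\cQ^k)$. It lies in $L^2(\cF_T)$, because $|g(r,z)|\leq k\rho(k)$ for $|z|\leq k$. By Lemma 4.2(ii), $\cE$ is local and $L^2$-continuous on $\cK$. Locality and Lemma 4.3(iii) give (4.6) for $Z\in\cQ^k$. For $Z\in\cH^{\infty,k}$, take $Z^m\in\cQ^k$ from Lemma 2.1 with $p=2$. Then, with limits in $L^2$,
\[
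\cE[Y_T^{y,Z}|\cF_t]=\lim_{m\to\infty}\cE[Y_T^{y,Z^m}|\cF_t]=\lim_{m\to\infty}Y_t^{y,Z^m}=Y_t^{y,Z}.\tag{4.8}
\]
So (4.1) holds on $\Rg(\cH^\infty)$, which contains $\overline{\cR}$ by (E3). This is (ii).

\textbf{Step 3.} Let $Y=Y^{y,Z}$ be bounded, and take $Z^m\in\cH^\infty$ from Lemma 2.2. Then (4.8) holds again: its first equality by (A$_{L^\infty}$), its second by Step 2, and its third by bounded convergence. If $\rho(x)=\nu(1+x)$ and $\xi\in L^\infty(\cF_T)$, then $\cE^g[\xi|\cF_\cdot]$ is such a process $Y$ by (E2). This is (iii).\epf

The globally Lipschitz case \cite[Corollary 4.7]{Z} follows in the same way.

\head{Corollary 4.6} \emph{Let $n=1$ and $\mu\geq0$. If an elementary $\cF$-expectation satisfies (A$_{ind}$) and the domination condition on $L^2(\cF_T)$ with constant $\mu$, then (4.1) holds on $L^2(\cF_T)$ for a unique $g\in\cG$ that is $\mu$-Lipschitz in $z$.}

\pf Theorem 4.5(i) with $\rho\equiv\mu$ gives $g$ and its uniqueness. By Lemma 4.2(ii), $\cE$ is local and continuous on $L^2(\cF_T)$. Lemmas 4.3(iii) and 2.1 then give (4.8) for every $Z\in\cH^2$, and (E1) completes the proof.\epf

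\head{Remark 4.7} \emph{Step 1 of Theorem 4.5 takes the place of Lemmas A.3--A.6 of \cite{Z}, of the representation of $\cE$-martingales which they import from \cite{CH}, and of the gluing of generators over balls. Step 3 needs no stability estimate for quadratic BSDEs, which is why its first conclusion holds for every $\rho$. The argument does depend on (A$_{ind}$), through (4.4). It does not cover the random generators of \cite{CH} and \cite{Z2}.}

\end{document}
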